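# The Onset of Prediction in Arbitrary Knowledge Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maslov and Zhang proposed that hidden opinions become predictable when the network of known opinions percolates. We locate this transition rigorously in their Gaussian model, where opinions are exact scalar products of $M$-dimensional vectors and we allow the network to be chosen in advance. If every customer has at most $(1/4-\epsilon)M$ known opinions, no wiring lets a predictor explain more than a fraction $O(M/N+e^{-cM})$ of the variance. For networks with few four-cycles the transition is sharp at large $M$. Up to a negligible set of edges, it occurs when the largest eigenvalue of the adjacency matrix equals $M$. The impossibility proofs rest on an exact inequality in which one customer is replaced by three.

---

A service that recommends books or partners can ask each customer only a limited number of questions. Before paying for the answers, it would like to know whether they will say anything about the questions it did not ask. It would also like to know whether a clever choice of who is asked about whom can make a few answers go further.

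Maslov and Zhang [1] described two transitions for $N$ customers with $M$ hidden tastes each. They placed the onset of macroscopic prediction at the percolation density $p_1=1/(N-1)$, while cautioning that long chains of opinions carry little information. They placed complete reconstruction at $p_2\simeq2M/N$. Our subject is the first transition. We show that it lies a factor of order $M$ above their estimate, and we determine it for prescribed networks as well as random ones.

Let the tastes $r_1,\dots,r_N$ be independent standard Gaussian vectors in $\mathbb R^M$, with overlaps $\Omega_{ij}=r_i\cdot r_j$. A matchmaker learns $\Omega_{ij}$ exactly on the edges of a simple graph $G$, chosen independently of the tastes. Write $A$ for its adjacency matrix, $\lambda$ for the largest eigenvalue of $A$, and $\langle\cdot\rangle$ for the average conditional on the data. Put

$$\Pi_{ij}=\frac{E\langle\Omega_{ij}\rangle^2}{M},\qquad \Pi=\frac1{N^2}\sum_{i\ne j}\Pi_{ij}.$$

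For $i\neq j$, $\Pi_{ij}\in[0,1]$ is the fraction of the variance of $\Omega_{ij}$ explained by the best predictor, whatever its computational cost. Prediction is macroscopic if $\Pi$ stays away from zero.

Much has been learned about random networks since Ref. [1]. Peled [2] located the rigidity transition in the related problem with known distances. Replica and cavity calculations [3,4] predict that detection begins at $M$ entries per row when $M$ is large. Bordenave, Coste and Nadakuditi [5] proved that spectral methods work above a threshold of Kesten–Stigum type.

Less is known about impossibility. Disclosing all neighbors of a customer, as in Ref. [6], bounds the explained fraction by the degree divided by $M$, which does not tend to zero here. Information percolation [7,8] applies to any graph, but it requires noise: for exact overlaps it returns the percolation bound. Eigenvalue criteria are known for percolation itself [9] and for fixed-rank signals in independent, inhomogeneous noise [10]. In our problem the only noise is made of the unknown tastes, so it is dependent and can itself be learned. We know of no earlier proof of the following statements.

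**Theorem 1 (every network).** *For each $\epsilon>0$ there are $c,C>0$ and $\theta<1$ with the following property. Suppose that all degrees are at most $(1/4-\epsilon)M$, or that $G$ has no triangles and all degrees are at most $(1/2-\epsilon)M$. If a set $U$ of customers is at graph distance $L\ge1$ from $i$, then*

$$\sum_{j\in U}\Pi_{ij}\le CM\theta^{L}+C|U|e^{-cM}.\tag{1}$$

*In particular, $\Pi\le C(M/N+e^{-cM})$.*

**Theorem 2 (sharp transition).** *Consider a sequence of networks with*

$$M\to\infty,\qquad N/M\to\infty,\qquad \operatorname{Tr}A^4=o(NM^3),\tag{2}$$

*and fix $\gamma>0$.*

*(i) Suppose that deleting $o(NM)$ edges can make $\lambda\le(1-\gamma)M$. Then $\Pi\to0$, even after any $o(NM)$ edges are added.*

*(ii) Suppose that the degrees are $O(M)$ and that $\lambda\ge(1+\gamma)M$ after any $\gamma NM$ edges are deleted. Then one can add $o(NM)$ edges so that $\liminf\Pi>0$. For $d$-regular networks with $d/M\to\alpha>1$, one can achieve $\liminf\Pi\ge(1-1/\alpha)^2$.*

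For degrees of order $M$, the last condition in (2) says that the number of four-cycles is a vanishing fraction of the largest possible number. It holds for hypercubes, and for $d$-regular graphs whose other eigenvalues are $o(d)$. The added edges in (ii) act as an infinitesimal symmetry-breaking field. They cannot be omitted in general, since $G$ may consist of many separate pieces.

A random graph of density $p=\alpha M/N$, with $1\ll M\ll N$, also satisfies (2) with high probability. After removing $o(NM)$ edges, its largest and mean degrees are both $(\alpha+o(1))M$. Theorem 2 therefore gives

$$p_1\simeq M/N\simeq p_2/2,$$

in agreement with Refs. [3,4]. For readers and books with constant degrees $d_r$ and $d_b$ of order $M$, and with (2) satisfied, the transition is at $d_rd_b=M^2$.

We begin with the main tool. Allow some customers to be *anchors*, whose vectors are disclosed. Let $i$ be a customer who is not an anchor, and let $\partial i$ be the set of its neighbors. Form $G^i$ by adding two *twins* of $i$. These are new customers with independent, undisclosed Gaussian vectors, each joined to exactly $\partial i$. A prime denotes conditioning on the data of $G^i$.

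**Lemma.** *Let $\tau\in\mathbb R^M$ be a square-integrable function of the vectors of the customers of $G$ other than $i$. Then*

$$E\langle r_i\cdot\tau\rangle^2\le E\,Q(\tau),\qquad Q(\tau)=\max_b\Big\langle 2\sum_{k\in\partial i}b_k\,r_k\cdot\tau-\Big|\sum_{k\in\partial i}b_kr_k\Big|^2\Big\rangle'.\tag{3}$$

Thus $Q(\tau)$ is the squared length of the projection of $\tau$ onto the span of the neighbors' vectors, in the Hilbert space with scalar product $\langle u\cdot v\rangle'$. Explicitly, $Q=w^T\Gamma^{+}w$, where $w_k=\langle r_k\cdot\tau\rangle'$, $\Gamma_{kl}=\langle\Omega_{kl}\rangle'$, and $\Gamma^+$ is the pseudoinverse. In particular, $Q\le\langle|\tau|^2\rangle'$.

To prove (3), let $R$ be the matrix with rows $r_k$, $k\in\partial i$. The data of $G$ consist of $Rr_i$ and a part $D$ that does not involve $i$. Take a smooth, compactly supported function $f$ of these data. Freeze all vectors except those of $i$ and its twins, which we call $x_1,x_2,x_3$, and put $F(x)=f(Rx,D)$.

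For a unit vector $a\in\mathbb R^3$, the combination $x_a=\sum_sa_sx_s$ is again standard Gaussian. Averaging uniformly over $a$, define

$$V=\int\nabla F(x_a)\,da=\sum_{k\in\partial i}b_kr_k,\qquad b_k=\int\partial_kf\Big(\sum_sa_sRx_s,\,D\Big)da .$$

The coefficients $b_k$ are functions of the data of $G^i$. Gaussian integration by parts gives $E_xV=E_x[F(x_1)x_1]$.

Now expand $F=\sum_nF_n$ into Hermite components of degree $n$. The vector $\nabla F_n$ has degree $n-1$ and squared norm $n\|F_n\|^2$. The vectors $x_a$ and $x_{a'}$ have correlation $a\cdot a'$, which in three dimensions is uniformly distributed on $[-1,1]$. Hence

$$E_x|V|^2=\sum_{n\ge1}n\|F_n\|^2\int_{-1}^1t^{n-1}\frac{dt}{2}=\sum_{n\text{ odd}}\|F_n\|^2\le E_xF^2 .$$

The spherical average exactly cancels the cost of the derivative, which is why we use three copies of the customer. Averaging over the frozen vectors gives

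$$E[2f\,r_i\cdot\tau-f^2]\le E[2V\cdot\tau-|V|^2]\le E\,Q(\tau).$$

Such functions $f$ are dense in $L^2$ of the data. The supremum of the left side is therefore $E\langle r_i\cdot\tau\rangle^2$, which proves the lemma.

We obtain Theorem 1 by iterating the lemma along a walk, in the manner of Simon's inequality for spin systems [11]. Each step adds two twins. This raises degrees by at most two, preserves the distances between existing customers, and preserves the absence of triangles.

Let $\alpha=1/4-\epsilon$ in the general case and $\alpha=1/2-\epsilon$ in the triangle-free case. For a small $\eta>0$ we allow $n_0=\lfloor\eta M\rfloor$ steps, so that degrees never exceed $d=(\alpha+2\eta)M$. Put

$$\Lambda=(\sqrt M-\sqrt d-2\eta\sqrt M)^2\quad\text{or}\quad\Lambda=M-d,$$

respectively, and choose $\eta$ so that $\theta=d/\Lambda<1$.

We claim that $\Gamma\succeq\Lambda I$ except with probability $Ce^{-cM}$. We use the standard fact [12] that the singular values of an $m\times n$ standard Gaussian matrix, $m\le n$, obey

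$$P(s_{\min}<\sqrt n-\sqrt m-t)\le e^{-t^2/2},\qquad P(s_{\max}>\sqrt n+\sqrt m+t)\le e^{-t^2/2}.\tag{4}$$

In the general case, set $\Lambda_1=(\sqrt M-\sqrt d-\eta\sqrt M)^2>\Lambda$. The event $B$ that $RR^T$ has an eigenvalue below $\Lambda_1$ has probability at most $e^{-\eta^2M/2}$. Since $\Gamma=\langle RR^T\rangle'\succeq\Lambda_1(1-\langle1_B\rangle')I$, Markov's inequality proves the claim.

In the triangle-free case, condition also on all vectors outside $\partial i$. The vectors in $\partial i$ are then independent, and each is a standard Gaussian restricted to an affine subspace of dimension at least $M-d$. Thus $\Gamma\succeq(M-d)I$ with certainty.

Apply (3) with $\tau=r_j$, $j\ne i$, in any network $H$ reached in fewer than $n_0$ steps. When $\Gamma\succeq\Lambda I$ we have $Q\le|w|^2/\Lambda$. On the exceptional event we use $Q\le\langle|r_j|^2\rangle'$ and Cauchy–Schwarz. The result is

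$$\Pi_{ij}(H)\le\frac1\Lambda\sum_{k\in\partial i}\Pi_{kj}(H^i)+Ce^{-cM}.$$

Let $S_n(L)$ be the maximum of $\sum_{j\in U}\Pi_{ij}(H)$ over networks $H$ reached in $n$ steps and over customers $i$ at distance at least $L$ from $U$. Since $\Pi_{jj}\le M+2$, for $n<n_0$ we get

$$S_n(L)\le(M+2)1_{L\le0}+\theta S_{n+1}(L-1)+C|U|e^{-cM}.$$

At the last step, $S_{n_0}\le|U|+M+2$, and $\theta^{n_0}$ is exponentially small in $M$. Iteration gives (1).

Neither constant in Theorem 1 can be replaced by a number greater than one. Along a path of length $L$ from $i$ to $j$, the product $Y$ of the overlaps has $E[Y\Omega_{ij}]=M$ and $EY^2=M(M+2)^{L-1}$. Hence $\Pi_{ij}\ge(M+2)^{1-L}$. On a tree of degree $\alpha M$ with $\alpha>1$, the sum over a sphere of fixed radius $L$ is at least $(\alpha^L-o(1))M$. For large $L$ this violates (1).

To reach the sharp constant we must avoid the smallest eigenvalue of $\Gamma$. We now prove Theorem 2(i). Write the observed network as $G_0$ together with $o(NM)$ extra edges. Here the adjacency matrix $A_0$ of $G_0$ satisfies (2) and $\|A_0\|\le(1-\gamma)M$.

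We give the matchmaker additional information, adapting the pinning method of Ref. [13]. Each original customer becomes an anchor with probability $s$ and, independently, receives two twins with probability $s$. Twins of adjacent customers are adjacent, and all these choices are known. This can only increase $\Pi$. In the enlarged model, for the original customers, put

$$m_k=\langle r_k\rangle,\qquad q_k=\frac{E|m_k|^2}{M},\qquad \Gamma_{kl}=\langle\Omega_{kl}\rangle,\qquad \Sigma_{kl}=\Gamma_{kl}-m_k\cdot m_l .$$

The matrix $\Sigma$ is positive semidefinite.

Fix a small $\epsilon>0$. The function $\Phi(s)=\sum_kE|m_k|^2$ takes values in $[0,NM]$, so we can choose $s\in[\epsilon,2\epsilon]$ with $\Phi'(s)\le NM/\epsilon$. This derivative is the sum of the mean gains from switching on one anchor or one pair of twins. Every such gain in every $E|m_k|^2$ is nonnegative. Let a superscript $(i)$ denote conditioning on $i$ having twins. Then $q_k^{(i)}\ge q_k$, and

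$$\sum_{i,k}\big(q_k^{(i)}-q_k\big)\le\frac N\epsilon,\qquad \sum_{k,l}E\frac{\Sigma_{kl}^2}{\Gamma_{ll}}\le\frac{NM}\epsilon.\tag{5}$$

For the second bound, let $m_k^+$ be the conditional mean of $r_k$ when $r_l$ is also disclosed. Then $\Sigma_{kl}=\langle(m_k^+-m_k)\cdot r_l\rangle$. It follows that $E[\Sigma_{kl}^2/\Gamma_{ll}]\le E|m_k^+|^2-E|m_k|^2$, which is at most the gain from anchoring $l$.

Jensen's inequality and Gaussian moments give $E[\Gamma_{ll}(\Gamma_{kl}-M\delta_{kl})^2]\le CM^2$. So, for any nonnegative weights $u_{kl}$, Cauchy–Schwarz and (5) yield

$$\sum_{k,l}u_{kl}\,E\big|\Sigma_{kl}(\Gamma_{kl}-M\delta_{kl})\big|\le CM\Big(\frac{NM}{\epsilon}\sum_{k,l}u_{kl}^2\Big)^{1/2}.\tag{6}$$

Next apply the lemma to each of the $M$ constant coordinate vectors $\tau$ and add the results. This applies whenever $i$ is not an anchor and has no twins yet, which fails with probability at most $2s$. Hence

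$$q_i\le2s+E^{(i)}\Psi/M,$$

where $\Psi$ is the sum of the squared projections of the coordinate vectors onto the span of the neighbors of $i$.

The coordinate vectors are orthonormal. By Bessel's inequality, removing one neighbor lowers $\Psi$ by at most one. We remove all twins and all neighbors reached by extra edges. Summed over $i$, their expected number is at most $2sNM+o(NM)$, because the mean degree of $G_0$ is at most $\|A_0\|$.

Restrict $\Gamma$ and $\Sigma$ to the $d_i$ remaining neighbors. The inequality $\Gamma^{-1}\succeq(2MI-\Gamma)/M^2$ shows that the remaining part of $\Psi$ is

$$\operatorname{Tr}\Gamma^{-1}(\Gamma-\Sigma)\le d_i-\frac{\operatorname{Tr}\Sigma}{M}+\frac{\operatorname{Tr}\Sigma(\Gamma-MI)}{M^2}.\tag{7}$$

If $\Gamma$ is singular, add $tI$ to both $\Gamma$ and $\Sigma$ and let $t\downarrow0$.

Under $E^{(i)}$, the first two terms on the right average to $\sum_k(A_0)_{ik}q_k^{(i)}$. For the last term, note that $E^{(i)}\le E/s$ on nonnegative variables. When we sum over $i$, the pair $(k,l)$ occurs $(A_0^2)_{kl}$ times. By (6) and (2), the total contribution of this term is at most

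$$C\epsilon^{-3/2}\big(N\operatorname{Tr}A_0^4/M\big)^{1/2}=o(NM).$$

Combining these estimates with the first bound in (5), we find

$$q_i\le\frac1M\sum_k(A_0)_{ik}q_k+e_i,\qquad e_i\ge0,\qquad \frac1N\sum_ie_i\le8\epsilon+o(1).$$

We may take $e_i\le1$, since $q_i\le1$. Taking Euclidean norms gives $\gamma\|q\|\le\|e\|$. The mean of the $q_i$ therefore satisfies

$$\bar q\le\gamma^{-1}\sqrt{8\epsilon+o(1)}.$$

It remains to pass from tastes to overlaps. Let $X$ and $m$ be the $N\times M$ matrices with rows $r_k$ and $m_k$. Write $\Gamma_{kl}^2=\Gamma_{kl}\,m_k\cdot m_l+\Gamma_{kl}\Sigma_{kl}$ and sum over $k\ne l$. By Hölder's inequality and (4), the first sum has expectation at most

$$E\|X^Tm\|_F^2\le\big(E\|X\|^8\big)^{1/4}\big(E\|X\|_F^4\big)^{1/4}\big(E\|m\|_F^2\big)^{1/2}\le CN^2M\sqrt{\bar q}.$$

The second sum is bounded by (6) with unit weights. Thus

$$\Pi\le C\sqrt{\bar q}+C\sqrt{M/(\epsilon N)}.$$

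Taking the limit along the sequence and then $\epsilon\to0$ proves (i).

For part (ii) we construct a predictor from self-avoiding paths, a method familiar from community detection [14]. Let all degrees be at most $\kappa M$. Suppose for now that each customer is independently an anchor with a fixed probability $\delta$, and let $\chi_i$ be the indicator of this event. Define

$$g_i^{0}=\delta,\qquad h_i^{t}=\frac1M\sum_kA_{ik}g_k^{t},\qquad g_i^{t+1}=\delta+(1-\delta)\frac{h_i^{t}}{1+h_i^{t}}.\tag{8}$$

The numbers $g_i^t$ increase with $t$ and lie in $[\delta,1]$. For a fixed $T$, estimate $r_i$ by

$$v_i=\sum_{i=i_0,\dots,i_\ell}\chi_{i_\ell}r_{i_\ell}\prod_{t=0}^{\ell-1}\frac{(1-\chi_{i_t})\,\Omega_{i_ti_{t+1}}}{M\,(1+h_{i_t}^{T-1-t})},$$

where the sum runs over self-avoiding paths of length $0\le\ell\le T$.

The product of the overlaps around a simple loop has mean $M$ [1]. If the path weights were summed over all walks, (8) would therefore give $E[v_i\cdot r_i]=Mg_i^T$. Only $O(M^{\ell-1})$ walks of length $\ell$ from $i$ intersect themselves, and each has weight at most $M^{-\ell}$. Hence $E[v_i\cdot r_i]=M(g_i^T-o(1))$.

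The second moment $E|v_i|^2$ is a sum over pairs of paths. First consider pairs whose union is a tree. If one path is a proper initial part of the other, the anchor factors give zero. Otherwise the paths share $j$ steps and then either both stop or separate for good. Using

$$E[|r|^2(a\cdot r)(b\cdot r)]=(M+2)\,a\cdot b,$$

we find that their Gaussian factor has mean $M(M+2)^j$.

Dropping self-avoidance bounds the sum over these pairs by $(1+2/M)^TMy_i^T$, where $y_i^0=\delta$ and

$$y_i^{t+1}=\delta+(1-\delta)\frac{M^{-1}\sum_kA_{ik}y_k^t+(h_i^t)^2}{(1+h_i^t)^2}.$$

The two terms in the numerator correspond to a common first step and to immediate separation. By induction, $y_i^t=g_i^t$.

Now consider paths of lengths $\ell$ and $\ell'$ whose union contains a cycle. Suppose they share $\nu$ vertices besides $i$. Together with the scalar product of their end vectors, they form a connected multigraph with $\nu+1$ independent cycles. It has $\nu$ vertices of degree four, and the others have degree two. Each of the $3^\nu$ Wick pairings therefore produces at most $\nu+1$ index loops, so the Gaussian factor has mean at most $3^\nu M^{\nu+1}$.

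Such pairs are rare. Indeed, (2) implies $\operatorname{Tr}A^n=o(NM^{n-1})$ for every fixed $n\ge3$. This follows from $\operatorname{Tr}A^n\le(\kappa M)^{n-4}\operatorname{Tr}A^4$ for $n\ge4$, and from $(\operatorname{Tr}A^3)^2\le\operatorname{Tr}A^2\operatorname{Tr}A^4$. Placing the cycle first and the other vertices one at a time shows that each of the finitely many shapes occurs $o(NM^{\ell+\ell'-\nu})$ times. With weights at most $M^{-\ell-\ell'}$, these pairs contribute $o(NM)$ to $\sum_iE|v_i|^2$.

Since $E|m_i|^2\ge E[2v_i\cdot r_i-|v_i|^2]$, we conclude that

$$\bar q\ge\bar g^{\,T}-o(1),\tag{9}$$

where $\bar g^{\,T}$ is the mean of $g_i^T$ over $i$.

We next bound $\bar g^{\,T}$ from below, independently of $\delta$. Fix $0<\beta<\gamma/(2\kappa)$ so small that $(1+\beta)/(1-\beta)<1+\gamma$. Each $\log g_i^t$ increases by at most $\log(1/\delta)$ in total. For $T$ large enough, depending only on $\beta$ and $\delta$, there is thus a time $t<T$ at which $g_i^{t+1}\le(1+\beta)g_i^t$ for all but $\beta N$ customers.

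Let $W$ consist of the customers who satisfy this inequality and also have $g_i^T\le\beta$. For $i\in W$, (8) gives

$$h_i^t\le\frac{g_i^{t+1}}{1-g_i^{t+1}}\le\frac{1+\beta}{1-\beta}\,g_i^t .$$

Since the vector $g^t$ is positive, the subgraph on $W$ has largest eigenvalue below $(1+\gamma)M$. By hypothesis, more than $\gamma NM$ edges must meet the complement of $W$. That complement has at most $N(\beta+\bar g^{\,T}/\beta)$ vertices, so

$$\bar g^{\,T}\ge\frac{\beta\gamma}{2\kappa}.$$

In the regular case, (8) tends to the scalar iteration $g\mapsto\delta+(1-\delta)\alpha g/(1+\alpha g)$, whose limit exceeds $1-1/\alpha$.

Finally we replace the anchors by edges. By averaging, fix a set of at most $2\delta N$ anchors for which (9) holds. Choose $2M+1$ customers as hubs, and join them to each other and to all anchors. This adds $O(\delta NM)$ edges. For disjoint sets $I,J$ of $M$ hubs, we have almost surely

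$$\Omega_{kl}=\Omega_{kJ}\,\Omega_{IJ}^{-1}\,\Omega_{Il}.$$

The new edges therefore determine the Gram matrix of the anchors, including its diagonal. By rotational invariance, the anchor-aided predictions $\Gamma_{kl}$ depend on the anchors only through this matrix. So the matchmaker can make these predictions without being told any vector.

Both terms of $\Gamma=mm^T+\Sigma$ are positive semidefinite, and the first has rank at most $M$. Hence

$$E\|\Gamma\|_F^2\ge E\|mm^T\|_F^2\ge N^2M\bar q^{\,2}.$$

Removing the diagonal gives $\Pi\ge\bar q^{\,2}-(M+2)/N$. Letting $\delta$ tend to zero slowly completes the proof of Theorem 2.

The term $e^{-cM}$ in (1) does not vanish when $N\to\infty$ at fixed $M$. For a network of readers and books it can be removed, at the cost of a worse constant.

**Theorem 3 (fixed $M$).** *Let $G$ be bipartite with degrees at most $\Delta$, where $2\le\Delta\le M/9$. Then for $i\ne j$,*

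$$\Pi_{ij}\le3M\sum_{\text{paths }i\to j}(72/M)^{L},\tag{10}$$

*where the paths are self-avoiding and $L$ is the length of the path. In particular, if $\Delta<M/72$, then $\Pi=O(1/N)$ at fixed $M$.*

Let $z_k$ be the first component of $r_k$. By symmetry, $\langle\Omega_{ij}\rangle=M\langle z_iz_j\rangle$. Disclose every $|z_k|$ and the last $M-1$ components of every book. The opinions of reader $k$ are then the products $z_kz_l$ plus Gaussian noise, and this noise is independent between readers. Its covariance is the Gram matrix of the reader's truncated books. Let $\mu_k$ be the smallest eigenvalue of that matrix. Replacing the covariance by $\mu_kI$ only helps the matchmaker, who could add the difference back.

What remains is an inference problem for independent uniform signs $\sigma_k$, with independent noise on each edge. Abbe and Boix [7] proved that, for symmetric edge channels, $E\langle\sigma_i\sigma_j\rangle^2$ is at most the sum over paths of the products of the corresponding single-edge quantities. For a Gaussian channel with signal-to-noise ratio $x$, the single-edge quantity is $E\tanh^2(x+\sqrt x\,Z)\le2x$, with $Z$ standard normal. Here $x=z_k^2z_l^2/\mu_k$.

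Every vertex of a path then contributes $Ez^4=3$, the endpoints included. Therefore

$$\Pi_{ij}\le M\sum_{\text{paths}}2^L3^{L+1}\,E\prod_{e}\mu_{k(e)}^{-1},$$

where $k(e)$ is the reader on edge $e$.

Finner's inequality [15] states that $E\prod_kf_k\le\prod_k\|f_k\|_\Delta$ for nonnegative functions of independent variables, provided each variable enters at most $\Delta$ of the functions. Each book enters at most $\Delta$ of the $\mu_k$, and each reader occurs at most twice in the product. The last expectation is thus at most $\max_k\|\mu_k^{-1}\|_{2\Delta}^L$.

The Gaussian pseudoinverse bound of Ref. [16], applied to a $\Delta\times(M-1)$ matrix, gives

$$P\big(\mu_k^{-1}\ge t\,e^2M/(M-\Delta)^2\big)\le t^{-(M-\Delta)/2},\qquad t\ge1 .$$

It also covers readers with fewer books, since deleting rows cannot decrease $\mu_k$. As $M-\Delta\ge8\Delta$, integration yields

$$\|\mu_k^{-1}\|_{2\Delta}\le2^{1/4}e^2(9/8)^2/M<12/M.$$

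This proves (10). There are at most $\Delta^L$ paths of length $L$ from $i$, which gives the last assertion of the theorem.

To summarize, macroscopic prediction requires degrees of order $M$ in every large network, and when four-cycles are scarce it begins precisely at $\lambda=M$, up to a negligible set of edges. We have not treated the critical point itself, nor the sharp threshold at finite $M$. For networks rich in short cycles, our bounds place the best constant in Theorem 1 between $1/4$ and $1$. Whether such cycles can ever lower the threshold remains open.

---

[1] S. Maslov and Y.-C. Zhang, Phys. Rev. Lett. **87**, 248701 (2001).

[2] Y. Peled, arXiv:2605.25711.

[3] Y. Kabashima, F. Krzakala, M. Mézard, A. Sakata and L. Zdeborová, arXiv:1402.1298.

[4] A. Saade, F. Krzakala and L. Zdeborová, arXiv:1506.03498.

[5] C. Bordenave, S. Coste and R. R. Nadakuditi, arXiv:2005.06062.

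[6] R. H. Keshavan, A. Montanari and S. Oh, arXiv:0812.2599.

[7] E. Abbe and E. Boix, arXiv:1806.03227.

[8] Y. Polyanskiy and Y. Wu, arXiv:1806.04195.

[9] B. Bollobás, C. Borgs, J. Chayes and O. Riordan, Ann. Probab. **38**, 150 (2010).

[10] A. Guionnet, J. Ko, F. Krzakala and L. Zdeborová, arXiv:2208.05918; D. De and D. Kunisky, arXiv:2510.08541.

[11] B. Simon, Commun. Math. Phys. **77**, 111 (1980).

[12] K. R. Davidson and S. J. Szarek, in *Handbook of the Geometry of Banach Spaces*, Vol. I (2001), Theorem II.13.

[13] A. Montanari, Eur. Trans. Telecommun. **19**, 385 (2008).

[14] L. Massoulié, Proc. STOC (2014); S. B. Hopkins and D. Steurer, Proc. FOCS (2017).

[15] H. Finner, Ann. Probab. **20**, 1893 (1992).

[16] N. Halko, P.-G. Martinsson and J. A. Tropp, SIAM Rev. **53**, 217 (2011), Proposition 10.4.
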